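\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
\Large{\bf How much stability is needed for macroscopic properties to dictate microscopic probabilities?}
\end{center}
\begin{abstract}
Finkelstein corrected an argument of Aharonov and Reznik that derives the Born rule from the stability of measurements on a large sample of spins, and he observed that the amount of stability had been left unspecified. The amount needed is determined here. Suppose that unentangled spins give independent results, that a state confined to $w$ adjacent eigenvalues of the magnetization is certain to yield one of them, and that a perturbation of size $D$ changes probabilities by at most $LD$. For $N$ spins and $L\ge2$, the largest possible departure from the Born rule is then, up to absolute constants, $\min\{1,\,(\ln L)/w+\sqrt{(\ln L)/N}\}$. When the premises are imposed for every $N$, with $L_N>1$, the Born rule follows if and only if $\liminf\,(\ln L_N)/w_N=0$.
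\end{abstract}
\newpage

Aharonov and Reznik (AR) \cite{AR} proposed to obtain the Born rule from two things: the nearly definite magnetization of a large sample of identically prepared spins, and the stability of experimental results under small perturbations. One of their arguments rested on the claim that the state of the sample is close to an exact eigenstate of the magnetization. Finkelstein \cite{Fin}, using a result of Squires \cite{Sq}, showed that this claim is false. He repaired the argument by comparing the state with a superposition of eigenstates taken from a band of eigenvalues, and he remarked that neither the strength of the stability nor its dependence on the size of the sample had been specified. Three questions remain. How much stability is needed? How wide must the band be? Could some other argument succeed with exact eigenstates alone?

Later work has not settled these questions. Caves and Schack \cite{CS} showed that the properties of the frequency operator do not by themselves imply the Born rule. Buniy, Hsu and Zee \cite{BHZ} obtained Born frequencies by discarding components of norm less than some $\delta$, and estimated the remaining deviations to be of order $\sqrt{\ln(1/\delta)/N}$. Frauchiger and Renner \cite{FR} obtained them from non-probabilistic postulates of overlap and robustness. Most recently, Lax \cite{Lax} proved that a measurement which is certain on eigenstates obeys the Born rule if it never expands statistical distance, that is, if it is stable in that metric with constant exactly one. These positive results give sufficient conditions. In the other direction, rules with a different power of the amplitude are known to amplify exponentially small differences between states \cite{Aa,BBJ}. In this note I give a condition that is necessary and sufficient, together with matching bounds at every finite $N$. The main step is a converse to Finkelstein's argument, in which non-Born rules are constructed whenever that argument fails.

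Consider $N$ spin-$\frac12$ particles, with $M_x=N^{-1}\sum_r(\sigma_x)_r$. It is convenient to use the number of spins along $+x$,
\begin{equation}
K=N(M_x+1)/2,
\end{equation}
whose eigenvalues are $0,1,\ldots,N$. For a single spin in the state $|\psi\rangle=c_+|+\rangle+c_-|-\rangle$, write $p=|c_+|^2$ and $q=1-p$. The distance between two normalized states will be
\begin{equation}
D(\Phi,\Phi')=\sqrt{1-|\langle\Phi|\Phi'\rangle|^2}.
\end{equation}
This is $1/\sqrt2$ times the Hilbert--Schmidt distance between their projectors. For the best choice of phase, $\|\Phi-\Phi'\|$ lies between $D$ and $\sqrt2D$.

Fix an integer $w$ with $1\le w\le N$ and a number $L\ge1$. A {\em window} is a nonempty set $A$ of at most $w$ consecutive eigenvalues of $K$, and ${\cal H}_A$ is the span of the corresponding eigenstates. A {\em rule} assigns to each state $\Phi$ a probability distribution $P_\Phi$ for the measured value of $K$. No linearity is assumed. The premises are the following.
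\begin{quote}
(C) {\em Certainty.} If $A$ is a window and $\Phi\in{\cal H}_A$, then $P_\Phi(A)=1$.

(I) {\em Independence.} There is a function $f$ of the state of one spin such that, on any product state $\psi_1\otimes\cdots\otimes\psi_N$, $K$ is distributed as the number of successes in independent trials with probabilities $f(\psi_r)$.

(S) {\em Stability.} For all $\Phi$, $\Phi'$ and $t$,
\[
|P_\Phi(K\le t)-P_{\Phi'}(K\le t)|\le L\,D(\Phi,\Phi').
\]
\end{quote}
The first argument of AR uses $w=1$, while Finkelstein's uses $w$ proportional to $N$. As in those papers, the statement to be derived, which I call the Born rule, is $f=p$. For $L\ge2$, (S) implies the much weaker premise
\begin{quote}
(S$'$) If $D(\Phi,\Phi')\le1/(2L)$, then $|P_\Phi(K\le t)-P_{\Phi'}(K\le t)|\le1-1/L$ for all $t$.
\end{quote}
For large $L$ this says only that very close states cannot be told apart almost perfectly.

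Let $\Delta$ be the supremum of $|f(\psi)-p|$ over all $\psi$ and all rules that satisfy (C), (I) and (S), and put
\begin{equation}
\ell=\ln L,\qquad E=\min\left\{1,\ \frac{\ell}{w}+\sqrt{\frac{\ell}{N}}\right\}.
\end{equation}
The two main results are these.
\begin{quote}
{\bf Result 1.} For all $N$, all $w$ and all $L\ge2$,
\begin{equation}\label{main}
E/60\le\Delta\le11E.
\end{equation}
The same bounds hold if (S) is replaced by (S$'$).

{\bf Result 2.} Suppose that (C), (I) and (S) are imposed for every $N$, with parameters $w_N$ and $L_N>1$ and with the same $f$. They imply the Born rule if and only if
\begin{equation}\label{iff}
\liminf_{N\to\infty}\frac{\ln L_N}{w_N}=0.
\end{equation}
\end{quote}
With Finkelstein's bands, stability therefore need not be uniform in $N$. Any subexponential growth of $L_N$ is allowed, and no exponential growth is. With exact eigenstates, no fixed $L>1$ is enough. For fixed $L\ge2$ and $w\ge\sqrt N$, the possible error has exactly the order $N^{-1/2}$ that AR anticipated.

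In the proofs, $B_\Phi$ denotes the Born weights of $\Phi$, regarded simply as squared norms. Two facts about them will be used repeatedly:
\begin{equation}\label{geom}
D(\Phi,{\cal H}_A)=\sqrt{B_\Phi(A^c)},\qquad
|B_\Phi(X)-B_{\Phi'}(X)|\le D(\Phi,\Phi').
\end{equation}
Here $A^c$ is the complement of $A$, and $X$ is any event concerning the $N$ values of $\sigma_x$. The first relation comes from projecting $\Phi$ onto ${\cal H}_A$. The second holds because the difference of the two projectors has rank at most two, with eigenvalues $\pm D$. In particular, standard quantum theory satisfies all three premises with $L=1$. The letter $\Psi$ will always denote a product state, and $Q_\Psi$ the distribution of independent outcomes with probabilities $f(\psi_r)$.

The upper bound in eq.\ \ref{main} is a quantitative form of Finkelstein's argument, with a tail estimate like that of ref.\ \cite{BHZ}. The one change is that only some of the spins are put into the state $\psi$, so that the peak fits inside a window. Assume (S$'$). If $w^2<10\ell$, then $11E\ge1$ and there is nothing to prove. Otherwise let
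\begin{equation}
n=\min\{N,\lfloor w^2/(10\ell)\rfloor\},\qquad \tau=\sqrt{5\ell n/2},
\end{equation}
and take
\begin{equation}\label{state}
|\Psi\rangle=|\psi\rangle^{\otimes n}\otimes|-\rangle^{\otimes(N-n)}.
\end{equation}
Since $2\tau\le w$, the set $A$ of eigenvalues with $|k-np|<\tau$ has at most $w$ elements. Hoeffding's inequality \cite{Ho} gives
\[
B_\Psi(A^c)\le2L^{-5}\le1/(4L^2).
\]
So $A$ is a window, and some state of ${\cal H}_A$ lies within $1/(2L)$ of $\Psi$. By (C) and (S$'$), each of the events $K<np+\tau$ and $K>np-\tau$ has probability at least $1/L$ in the state $\Psi$.

Now (C), applied to $|-\rangle^{\otimes N}$, gives $f(|-\rangle)=0$. Hence $P_\Psi$ is the binomial distribution with parameters $n$ and $f=f(\psi)$. A second use of Hoeffding's inequality gives $n|f-p|\le\tau+\sqrt{n\ell/2}$. Since $n\ge\min\{N,w^2/(20\ell)\}$,
\begin{equation}
|f-p|\le2.3\sqrt{\ell/n}\le11\left(\frac{\ell}{w}+\sqrt{\frac{\ell}{N}}\right).
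\end{equation}
Together with $|f-p|\le1$, this is the upper bound.

That argument compares a product state with a single window. One might hope to learn more from long chains of comparisons among entangled states. The next result shows that nothing more can be learned in this way.
\begin{quote}
{\bf Result 3.} Fix $N$, $w$ and $L\ge1$. A function $f$ with values in $[0,1]$ belongs to some rule satisfying (C), (I) and (S) if and only if
\begin{align}
|Q_\Psi(K\le t)-Q_{\Psi'}(K\le t)|&\le L\,D(\Psi,\Psi'),\label{T1}\\
\max\{Q_\Psi(K<a),\,Q_\Psi(K>b)\}&\le L\sqrt{B_\Psi(A^c)}\label{T2}
\end{align}
for all product states $\Psi,\Psi'$, all $t$, and all windows $A=\{a,\ldots,b\}$.
\end{quote}
Both conditions are necessary. The first is a special case of (S), and the second follows on comparing $\Psi$ with the nearest state of ${\cal H}_A$. For sufficiency I use McShane's extension formula \cite{Mc}. For integers $0\le t<N$, define
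\begin{equation}
F_t(\Phi)=\min\Big\{1,\ \inf_\Psi\big[Q_\Psi(K\le t)+L\,D(\Phi,\Psi)\big],\ \min_{A>t}L\,D(\Phi,{\cal H}_A)\Big\},
\end{equation}
where $A>t$ means that the whole window lies above $t$. Put $F_{-1}=0$ and $F_N=1$. Each of the three entries is nonnegative and nondecreasing in $t$, so $P_\Phi(K\le t)=F_t(\Phi)$ defines a rule. By the triangle inequality, each entry changes by at most $LD$ when $\Phi$ moves a distance $D$. This gives (S).

If $\Phi$ is a product state, eq.\ \ref{T1} makes the second entry equal to $Q_\Phi(K\le t)$, and eq.\ \ref{T2} makes the third at least as large. This gives (I).

Finally, let $\Phi\in{\cal H}_A$ with $A=\{a,\ldots,b\}$. For $t<a$ the third entry vanishes. For $b\le t<N$ the third entry equals $L\ge1$, because every window above $t$ is disjoint from $A$. The second entry is then also at least $1$, because eq.\ \ref{T2} gives
\[
L\,D(\Phi,\Psi)\ge L\sqrt{B_\Psi(A^c)}\ge Q_\Psi(K>t).
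\]
Thus $F_t=0$ below $a$ and $F_t=1$ from $b$ onward, which is (C). This proves Result 3.

To obtain the lower bound, I now exhibit a family of functions that satisfy eqs.\ \ref{T1} and \ref{T2}. Let $L>1$ and $m=\min\{1,\ell\}$, and take
\begin{equation}\label{family}
f=p+\epsilon h(p),\qquad |h|\le pq,\quad |h'|\le1,\quad 0<\epsilon\le mE/10,
\end{equation}
with $h$ continuously differentiable. One choice is $h=pq$. Another, which treats the two outcomes symmetrically, is $h=pq(2p-1)$.

For eq.\ \ref{T1}, write $p=\sin^2\theta$ and $f=\sin^2g$, with both angles in $[0,\pi/2]$. Since $f(1-f)\ge(1-\epsilon)pq$ and $\epsilon\le1/10$,
\begin{equation}
\left|\frac{dg}{d\theta}\right|\le\frac{1+\epsilon}{\sqrt{1-\epsilon}}\le\Lambda,\qquad \Lambda=1+2\epsilon\le\min\{1.2,L\}.
\end{equation}
Given two product states, let $x_r=\sin^2(\theta_r-\theta'_r)$ and $y_r=\sin^2(g_r-g'_r)$. Then $y_r\le\Lambda^2x_r$, because $(\sin\theta)/\theta$ decreases on $[0,\pi/2]$. It follows \cite{thin} that
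\begin{equation}\label{prod}
1-\prod_r(1-y_r)\le\Lambda^2\Big[1-\prod_r(1-x_r)\Big]\le\Lambda^2D(\Psi,\Psi')^2,
\end{equation}
where the last step uses $|\langle\psi_r|\psi'_r\rangle|\le\cos(\theta_r-\theta_r')$. The real unit vector
\begin{equation}\label{u}
u_\Psi=\bigotimes_r\big(\sin g_r\,|+\rangle+\cos g_r\,|-\rangle\big)
\end{equation}
has Born weights $Q_\Psi$, and the left side of eq.\ \ref{prod} is $D(u_\Psi,u_{\Psi'})^2$. So eq.\ \ref{T1} follows from the second relation in eq.\ \ref{geom}.

For eq.\ \ref{T2}, let $V=\sum_rp_rq_r$ be the variance of $K$ under $B_\Psi$. Let $\widetilde Q$ be any distribution of independent outcomes with probabilities $p_r+s_rp_rq_r$, where $|s_r|\le s\le1$. The Cauchy--Schwarz inequality gives, for every event $X$,
\begin{equation}\label{CS}
\widetilde Q(X)^2\le B_\Psi(X)\prod_r(1+s_r^2p_rq_r)\le B_\Psi(X)\,e^{s^2V}.
\end{equation}
If $\epsilon^2V\le2\ell$, this proves eq.\ \ref{T2}, on taking $\widetilde Q=Q_\Psi$, $s=\epsilon$ and $X=A^c$.

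Suppose instead that $\epsilon^2V>2\ell$. I claim that every window then has
\begin{equation}\label{tail}
B_\Psi(A^c)\ge e^{-2\ell},
\end{equation}
so that the right side of eq.\ \ref{T2} is at least $1$. Since $V\le N/4$, we have $\sqrt{\ell/N}<\epsilon/\sqrt8$. Inserting this in $\epsilon\le mE/10$ gives $\epsilon\le m\ell/(5w)$. Together with $\epsilon\le1/10$ and $V>2\ell/\epsilon^2$, this yields
\begin{equation}\label{V}
V>\frac{50w^2}{m^2\ell},\qquad V>100w.
\end{equation}
No single value of $K$ has Born weight greater than $V^{-1/2}$ \cite{peak}. So if $\ell\le4$,
\begin{equation}
B_\Psi(A)\le w/\sqrt V\le m/2\le1-e^{-2\ell},
\end{equation}
which is the claim.

If $\ell>4$, let $\mu=\sum_rp_r$. The window lies entirely below $\mu+w$ or entirely above $\mu-w$; by symmetry, assume the former. Choose all the $s_r$ equal to $s=(w+\sqrt{2V})/V$, which is less than $1$ by eq.\ \ref{V}. Under $\widetilde Q$, the mean of $K$ is $\mu+w+\sqrt{2V}$ and its variance is at most $2V$. The one-sided Chebyshev inequality then gives $\widetilde Q(A^c)\ge1/2$. Since $s^2V\le2w^2/V+4\le\ell/25+4$, eq.\ \ref{CS} gives
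\begin{equation}
B_\Psi(A^c)\ge\tfrac14e^{-4-\ell/25}\ge e^{-2\ell}.
\end{equation}
This establishes eq.\ \ref{tail}.

Every function in eq.\ \ref{family} therefore belongs to a rule satisfying (C), (I) and (S). With $h=pq$ and the largest allowed $\epsilon$, the departure from the Born rule at $p=1/2$ is $mE/40$. For $L\ge2$ this exceeds $E/60$, and Result 1 is proved.

Result 2 now follows quickly. If eq.\ \ref{iff} fails, then
\[
\gamma=\min\{1,\ \inf_N(\ln L_N)/w_N\}>0.
\]
Both $m$ and $E$ are at least $\gamma$ for every $N$. The single non-Born function $f=p+\gamma^2pq/10$ is then allowed for all $N$ at once.

If eq.\ \ref{iff} holds, choose a subsequence on which $(\ln L_N)/w_N\to0$ and on which $w_N$ either tends to infinity or stays bounded. In the first case, Result 1 with $L=\max\{L_N,2\}$ gives $f=p$, since $w_N\le N$. In the second case $L_N\to1$. Apply eq.\ \ref{T2} to the state in eq.\ \ref{state}, now with an arbitrary fixed $n$, and with the windows $\{0\}$ and $\{n\}$. In the limit $N\to\infty$ this gives
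\begin{equation}
(1-f)^n\ge1-\sqrt{1-q^n}\ge\tfrac12q^n,\qquad
f^n\ge1-\sqrt{1-p^n}\ge\tfrac12p^n.
\end{equation}
Taking $n$th roots and letting $n\to\infty$, we find $1-f\ge q$ and $f\ge p$, so again $f=p$. (This last comparison with basis states is a many-spin analogue of the one made by Lax \cite{Lax}.)

When certainty is granted for all windows and $L$ grows exponentially, Result 3 also gives the exact range of the possible error. Let $w=N$, $0<p<1$ and $\Psi=\psi^{\otimes N}$. The binomial distribution $B_\Psi$ is unimodal, so for each $k$ one of the tails $K\le k$ and $K\ge k$ has weight at most $(N+1)B_\Psi(k)$. Hence eq.\ \ref{T2} gives $Q_\Psi(k)^2\le(N+1)L^2B_\Psi(k)$. Dividing by $B_\Psi(k)$ and summing over $k$, we obtain
\begin{equation}
\left[1+\frac{(f-p)^2}{pq}\right]^N\le(N+1)^2L^2.
\end{equation}
If $L_N=e^{\gamma N}$ with $\gamma>0$, it follows that
\begin{equation}\label{exact}
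|f-p|\le\sqrt{(e^{2\gamma}-1)\,pq}.
\end{equation}
Conversely, any Lipschitz function $f(p)$ with values in $[0,1]$ that obeys eq.\ \ref{exact} is allowed for all large $N$. Indeed, the Cauchy--Schwarz inequality gives $Q_\Psi(X)^2\le e^{2\gamma N}B_\Psi(X)$ for every product state, and hence eq.\ \ref{T2}. The left side of eq.\ \ref{T1} is at most $\sum_r|f(p_r)-f(p_r')|$, which by eq.\ \ref{geom} is at most a constant times $N\,D(\Psi,\Psi')$.

It might be objected that (S) asks too little, since it concerns only the events $K\le t$. One could record the whole list $z$ of the $N$ outcomes and demand that the probability of {\em every} event be stable. This changes only the constants.
\begin{quote}
{\bf Result 4.} For each $f$ in eq.\ \ref{family} there is a rule for the list $z$ which satisfies (C), equals $Q_\Psi$ on product states, and obeys
\[
|P_\Phi(X)-P_{\Phi'}(X)|\le25L\,D(\Phi,\Phi')
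\]
for every event $X$.
\end{quote}
Apply this with $L/25$ in place of $L$, and note that $\ln(L/25)\ge\ell/6$ when $L\ge50$. With the stronger form of stability, Result 1 then holds for $L\ge50$ with $360$ in place of $60$, and Result 2 holds unchanged for $L_N\ge50$.

The rule is built in two steps, the first of which ignores (C). The vectors in eq.\ \ref{u} have nonnegative components, so eq.\ \ref{prod} gives
\[
\|u_\Psi-u_{\Psi'}\|\le\sqrt2\,\Lambda D(\Psi,\Psi')\le1.7D(\Psi,\Psi').
\]
Since $D$ is a Euclidean distance between projectors, Kirszbraun's theorem \cite{Ki} extends $u$ to all states with the same constant. We may take $\|u_\Phi\|\le1$, since projection onto the unit ball does not increase distances. Define the probability distribution
\begin{equation}
R_\Phi(z)=u_\Phi(z)^2+2^{-N}\big(1-\|u_\Phi\|^2\big).
\end{equation}
It equals $Q_\Psi$ on product states, and
\begin{equation}\label{R}
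\sum_z|R_\Phi(z)-R_{\Phi'}(z)|\le4\|u_\Phi-u_{\Phi'}\|\le7D(\Phi,\Phi').
\end{equation}

The second step removes the outcomes that (C) forbids. Let $\eta(\Phi)$ be the distance from $\Phi$ to the nearest product state. Let $d_k(\Phi)$ be the least distance from $\Phi$ to a space ${\cal H}_A$ whose window does not contain $k$. Set $\chi_k=\min\{1,d_k/\eta\}$, with $\chi_k=1$ if $\eta=0$, and define
\begin{equation}\label{P}
P_\Phi(z)=R_\Phi(z)\,\chi_{K(z)}(\Phi)+\nu(\Phi)B_\Phi(z),
\end{equation}
where $\nu\in[0,1]$ makes the total equal to $1$. On product states this is $Q_\Psi$, which satisfies (C) by eq.\ \ref{T2}. On any other state of ${\cal H}_A$, both terms vanish unless $K(z)\in A$. It remains to check stability.

For a product state and $t\ge0$, the values of $k$ with $d_k\le t$ are those lying outside some window with $\sqrt{B_\Psi(A^c)}\le t$. Apply eq.\ \ref{T2} to the window of this kind with the largest left endpoint, and to the one with the smallest right endpoint. This shows that these values have total probability at most $2Lt$. Comparing a general $\Phi$ with its nearest product state, and using eq.\ \ref{R}, we get
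\begin{equation}\label{small}
R_\Phi\big(d_K(\Phi)\le t\big)\le2L(t+\eta)+3.5\eta,\qquad \eta=\eta(\Phi).
\end{equation}
Now let $\Phi$ and $\Phi'$ be a distance $D$ apart, with $\eta=\eta(\Phi)\ge\eta(\Phi')$. We may assume $\eta>0$, since otherwise eq.\ \ref{R} already gives the result. Both $d_k$ and $\eta$ differ by at most $D$ between the two states. Consequently $\chi_k$ differs by at most $\min\{1,2D/\eta\}$, and it does not differ at all unless $d_k(\Phi)\le\eta+D$. By eq.\ \ref{small},
\begin{align}
\sum_zR_\Phi(z)\,|\chi_{K(z)}(\Phi)-\chi_{K(z)}(\Phi')|
&\le\min\{1,2D/\eta\}\,\big[(4L+3.5)\eta+2LD\big]\nonumber\\
&\le(10L+7)D.
\end{align}
With eq.\ \ref{R}, the first term of eq.\ \ref{P} therefore changes by at most $(10L+14)D$ in the $\ell^1$ norm. The number $\nu$ changes by no more than this, and $B_\Phi$ changes by at most $2D$ in the same norm. The probability of an event changes by at most half the total, which is $(10L+15)D\le25LD$. This proves Result 4.

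Results 1--4 are not special to spin $\frac12$. The proofs go through for any finite-dimensional system if $|+\rangle\langle+|$ is replaced by a projector $\Pi\ne0,1$, with $p=\langle\psi|\Pi|\psi\rangle$ and with $|-\rangle$ any state annihilated by $\Pi$. They thus apply to each outcome of a projective measurement.

One could also strengthen (I), by requiring independent results for any two unentangled {\em groups} of spins. The rules constructed above are not claimed to have this property, and here my answer is only partial. For $w_N=N$, exponential growth of $L_N$ still fails to give the Born rule \cite{power}. For $w_N=1$, even $L_N=1+\sqrt N$ fails \cite{local}. I have not determined whether exact eigenstates and a fixed $L$ would suffice under this stronger premise.

Under the premises (C), (I) and (S), then, the gap that Finkelstein found cannot be closed by any other argument from exact eigenstates and a fixed stability constant $L>1$. His passage to a band of eigenvalues is needed. Once the band is granted, the Born rule follows precisely when the logarithm of the stability constant can be made negligible compared with the width of the band.

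\begin{thebibliography}{99}
\bibitem{AR} Y. Aharonov and B. Reznik, Phys. Rev. A {\bf 65}, 052116 (2002); quant-ph/0110093.

\bibitem{Fin} J. Finkelstein, ``Do macroscopic properties dictate microscopic probabilities?'', quant-ph/0204006 (2002).

\bibitem{Sq} E. J. Squires, Phys. Lett. A {\bf 145}, 67 (1990).

\bibitem{CS} C. M. Caves and R. Schack, Ann. Phys. {\bf 315}, 123 (2005); quant-ph/0409144.

\bibitem{BHZ} R. V. Buniy, S. D. H. Hsu and A. Zee, Phys. Lett. B {\bf 640}, 219 (2006); hep-th/0606062.

\bibitem{FR} D. Frauchiger and R. Renner, ``A non-probabilistic substitute for the Born rule'', arXiv:1710.05033 (2017).

\bibitem{Lax} A. Lax, ``The Born rule for projective measurements from metric non-expansion and calibration'', arXiv:2604.27339 (2026).

\bibitem{Aa} S. Aaronson, Proc. R. Soc. A {\bf 461}, 3473 (2005).

\bibitem{BBJ} N. Bao, A. Bouland and S. P. Jordan, Phys. Rev. Lett. {\bf 117}, 120501 (2016); arXiv:1511.00657.

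\bibitem{Ho} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963). For a binomial variable with $n$ trials, the probability of exceeding the mean by at least $y>0$ is at most $e^{-2y^2/n}$, and the same bound holds below the mean.

\bibitem{Mc} E. J. McShane, Bull. Am. Math. Soc. {\bf 40}, 837 (1934).

\bibitem{thin} The quantity $G(y)=1-\prod_r(1-y_r)$ is the probability that at least one of a set of independent events, with probabilities $y_r$, occurs. Retaining each occurrence independently with probability $t$ shows that $G(ty)\ge tG(y)$. Take $t=\Lambda^{-2}$ and use the fact that $G$ is nondecreasing in each argument.

\bibitem{peak} For $|\varphi|\le\pi$ we have $|q+pe^{i\varphi}|^2=1-2pq(1-\cos\varphi)\le e^{-4pq\varphi^2/\pi^2}$. Fourier inversion then gives
\[
B_\Psi(k)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2V\varphi^2/\pi^2}d\varphi\le\sqrt{\frac{\pi}{8V}}<V^{-1/2}.
\]

\bibitem{Ki} M. D. Kirszbraun, Fund. Math. {\bf 22}, 77 (1934). A Lipschitz map from any subset of a Euclidean space into another Euclidean space extends to the whole space with the same Lipschitz constant.

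\bibitem{power} Use the rule $P_\Phi(z)\propto|\langle z|\Phi\rangle|^\alpha$, with $\alpha>2$, studied in refs.\ \cite{Aa,BBJ}. It satisfies (C) for all windows and factorizes over unentangled groups. Put $v=\Phi/\|\Phi\|_\alpha$, with the norm taken in the basis $|z\rangle$. Since $\|\Phi\|_\alpha\ge2^{-N(1/2-1/\alpha)}$, a suitable choice of phase gives $\|v-v'\|_\alpha\le2\sqrt2\cdot2^{N(1/2-1/\alpha)}D$. By H\"older's inequality, the probability of any event changes by at most $\alpha\|v-v'\|_\alpha$. So $L_N=3\alpha\,2^{N(1/2-1/\alpha)}$ works, and its exponential rate tends to zero as $\alpha\to2$.

\bibitem{local} Draw $z$ by the Born rule. Then, independently for each $r$, replace $z_r$ by a fair coin toss with probability $\sin^2\xi_r$, where $\xi_r=|\langle+|\rho_r|-\rangle|$ and $\rho_r$ is the reduced state of spin $r$. This uses the idea of reading out a reduced state, due to A. Kent, Phys. Rev. A {\bf 72}, 012108 (2005). The rule factorizes over unentangled groups and has $f=p+(\frac12-p)\sin^2\sqrt{pq}$. All the $\xi_r$ vanish on eigenstates of $K$, so (C) holds with $w=1$. Since $|\xi_r-\xi'_r|\le D$, eq.\ \ref{geom} shows that the probability of any event changes by at most $D+[1-\prod_r\cos^2(\xi_r-\xi'_r)]^{1/2}\le(1+\sqrt N)D$.
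\end{thebibliography}
\end{document}
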